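# Logistic Map: Provable Random Numbers from Rational Seeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orbit of the chaotic logistic map loses one bit of its initial value at each step, so ergodic theory describes a seed of $b$ bits for only about $b$ steps. We prove that the exact orbits of such seeds keep the correct statistics for $o(b^{3/2})$ steps. They pass the distribution, moment and $\chi^2$ tests of Phatak and Rao, with limit laws that we give for every $\tau$-shift. Streams started from $J$ consecutive seeds become independent after $(J-1)b$ steps, and this waiting time is sharp. These results are unconditional. Assuming a zero-free half-plane for the angular Hecke $L$-functions, we also give explicit rational seeds for which the number of good steps is exponential in $b$.

## 1 Introduction

A pseudo random number generator turns a short seed into a long sequence which can replace independent samples in a calculation. Its quality is usually judged by running statistical tests. A proof that the tests are passed is more useful, provided that it covers outputs longer than the seed.

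Ulam and von Neumann [1] suggested the map $x\mapsto4x(1-x)$ for this purpose. Phatak and Rao [2] transformed its iterates to a uniform variable and kept every $\tau$-th value. They found numerically that this generator, LOGMAP, passes several tests when $\tau$ is large enough. They also expected that rational seeds give uniformly distributed sequences, and that nearby seeds give independent ones.

Related work is of three kinds.

1. For a seed drawn from a continuous density, the limit theorems are classical [3]. Such a seed contains infinitely many random bits. Comparing it with a $b$-bit seed gives information for about $b$ steps, after which the two orbits separate.
2. Digits of periodic fractions and of specially constructed numbers can be analysed rigorously [4]. This concerns specially chosen angles $\arcsin\sqrt x$, and does not cover rational $x$.
3. Rounded orbits may have short periods [5]. Saito and Yamaguchi [6] avoid this by computing exact orbits of the Bernoulli map from algebraic seeds. The evidence for their statistics consists of tests and the conjectured normality of algebraic irrationals.

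We know of no earlier proof that LOGMAP, started from a rational seed, has the correct statistics for a number of steps superlinear in the length of the seed. We give such a proof here.

Our treatment differs from that of [2] in that we follow the exact orbit and average over the finite set of seeds. The main tool is the bilinear method of Vinogradov and Korobov [7], which is the origin of the exponent $3/2$. To apply it, we must exclude cancellation among high derivatives of the angles of neighbouring seeds. We do this with a positivity identity.

Section 2 describes the generator and proves the main theorem. The tests are treated in Section 3, and Section 4 states the conclusions and limitations.

## 2 The Logistic Map

The generator is
$$x_{n+1}=4x_n(1-x_n),\qquad y_n=\frac1\pi\cos^{-1}(1-2x_n).\tag{2.1}$$
Write $\|\cdot\|$ for the distance to the nearest integer, $e(t)=e^{2\pi it}$, and $\alpha(x)=\pi^{-1}\arcsin\sqrt x$. We use the following standard facts.

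- The solution of (2.1) is $y_n=2\|2^n\alpha(x_0)\|$.
- We have $y_{n+1}=S(y_n)$, where $S(y)=1-|1-2y|$. This map preserves Lebesgue measure and is mixing.
- If $y_0$ is uniform on $[0,1]$, the signs $\epsilon_n=\operatorname{sign}(\frac12-y_n)$ are independent and fair. Apart from endpoints, the values of $(\epsilon_n,\dots,\epsilon_{n+w-1})$ label the $2^w$ equal intervals in which $y_n$ can lie.

Fix a number $J\ge1$ of streams. Let $Q\ge2J$ be an integer, and put $b=\log_2Q$ and $\delta=1/Q$. Choose $a$ uniformly from $\{0,\dots,Q-J\}$. For $0\le j<J$, let $y^{(j)}_n$ be the output from the seed $(a+j)/Q$. For $J=1$ and integer $b$, this is simply a random $b$-bit seed. We denote probability and expectation by $\mathbb P$ and $\mathbb E$.

In the *ideal model*, denoted by $\mathbb P^*$ and $\mathbb E^*$, we put $y_n^{(j)}=2\|2^n\alpha_j\|$ with $\alpha_0,\dots,\alpha_{J-1}$ independent and uniform modulo 1. The positive constants $c,C$, and those implied by $\ll$, may depend on $J$.

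Two things could make the output non-random. The first is that the seed has only $b$ bits, and the following theorem deals with this. The second is the relation between successive outputs. It is present even in the ideal model and is treated in Section 3.

**Theorem 1.** *Let $n_0\le T$ be integers such that*
$$\Gamma:=\min\{\,n_0-(J-1)b,\ \ b^3/T^2\,\}\ge2 .$$
*For every $r\ge1$, all pairs $(j_i,n_i)$ with $n_0\le n_i\le T$, and all intervals $I_i\subset[0,1]$, the event $\mathcal A=\{y^{(j_i)}_{n_i}\in I_i\text{ for }1\le i\le r\}$ satisfies*
$$|\mathbb P(\mathcal A)-\mathbb P^*(\mathcal A)|\le(C\Gamma)^r e^{-c\Gamma}.\tag{2.2}$$

**Corollary.** *Let $T\to\infty$ with $T=o(b^{3/2})$. For all but $o(Q)$ of the seeds $a/Q$, the fraction of $y_0,\dots,y_T$ lying in an interval equals its length up to $o(1)$, uniformly over intervals.*

To see this, take $J=1$ and discard the first $n_0=\lceil\sqrt T\rceil$ terms. Then $\Gamma\to\infty$. By (2.2) with $r\le2$, the mean square error of the frequency of an interval differs by $o(1)$ from its ideal value, which tends to zero by ergodicity. Uniformity follows by using a finite grid of endpoints.

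### 2.1 An exponential sum

For integers $k_0,\dots,k_{J-1}$, not all zero, put
$$F(x)=\sum_{j<J}k_j\,\alpha(x+j\delta).$$
Let $Dg(x)=(g(x+\delta)-g(x))/\delta$ and $m_i=\sum_j\binom jik_j$. The map $k\mapsto m$ is triangular with unit diagonal. Newton's formula gives $F=\sum_im_i\delta^iD^i\alpha$. Thus
$$F=\Lambda\,P(D)\alpha,\qquad \Lambda=\max_{i<J}|m_i|\delta^i,\tag{2.3}$$
where $P$ is a real polynomial of degree less than $J$ whose largest coefficient has modulus 1.

**Proposition.** *If $\Lambda\ge2$, then*
$$|\mathbb E\,e(F(a/Q))|\ll\Lambda^{-c}+\exp\left(-c\,\frac{\log^3Q}{\log^2\Lambda}\right).\tag{2.4}$$

We first estimate the derivatives of $F$. Suppose $2J\delta\le\eta<1/8$, and put
$$I=[2\eta,1-2\eta],\qquad I'=[2\eta,1-\tfrac32\eta],\qquad B_l=J\bigl(2(l+J)/\eta\bigr)^{l+J}.$$

**Lemma.** *There is $c_0>0$, depending only on $J$, such that:*

(a) *$|F^{(l)}(x)|\le\Lambda B_l$ for $x\in I'$ and $l\ge1$;*

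(b) *$\max_{0\le i<J}|F^{(l+i)}(x)|\ge\Lambda(c_0-J\delta B_{l+J})$ for $x\in I$ and odd $l\ge1$.*

*Proof.* We have $\alpha'(x)=1/(2\pi\sqrt{x(1-x)})$. Cauchy's estimate on discs of radius $\eta/2$ gives
$$|\alpha^{(l)}(x)|\le(2l/\eta)^l\qquad(\eta\le x\le1-\eta,\ l\ge1).\tag{2.5}$$
For smooth real $g$, we have $D^ig(x)=g^{(i)}(\xi)$ for some $\xi\in[x,x+i\delta]$. Hence (a) follows from (2.3).

For (b), apply $x^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-ux}u^{-1/2}du$ to both $x$ and $1-x$. For $0<x<1$ this gives
$$\alpha'(x)=\int_{-\infty}^\infty e^{tx}\omega(t)\,dt,\qquad
\omega(t)=\frac1{2\pi^2}\int_{\max(0,-t)}^\infty\frac{e^{-u-t}\,du}{\sqrt{u(u+t)}}.$$
The weight $\omega$ is nonnegative, and has a positive lower bound on $[1,2]$. The operator $D$ multiplies $e^{tx}$ by $\phi(t)=(e^{t\delta}-1)/\delta$. Applying $P(D)$ a second time therefore produces a square:
$$P(D)F^{(l)}(x)=\Lambda\int_{-\infty}^\infty t^{l-1}P(\phi(t))^2e^{tx}\omega(t)\,dt .\tag{2.6}$$
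All arguments of $\alpha$ occurring here lie in $(0,1)$, so the integrals converge absolutely.

For odd $l$ the integrand is nonnegative, so (2.6) is at least $c\Lambda\int_1^2P(\phi(t))^2dt$. On $[1,2]$ we have $1\le\phi'\le e^2$, and $\phi([1,2])$ is an interval of length at least 1 inside $[1,e^2]$. The normalized polynomials $P$ form a compact set not containing zero. Consequently (2.6) is at least $Jc_0\Lambda$, with $c_0>0$ independent of $l,x,\delta$ and $P$.

It follows that $|D^iF^{(l)}(x)|\ge c_0\Lambda$ for some $i<J$. So $|F^{(l+i)}(\xi)|\ge c_0\Lambda$ for some $\xi\in[x,x+J\delta]\subset I'$. By (a), replacing $\xi$ with $x$ changes this derivative by at most $J\delta\Lambda B_{l+J}$. ∎

*Proof of the Proposition.* We may assume that $Q$ and $\Lambda$ are large in terms of $J$, since otherwise (2.4) is trivial. The seeds outside $I$ have probability $O(\eta)$. It remains to bound
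$$X=\delta\sum_{a\delta\in I}e(F(a\delta)).$$

**Case 1: $\Lambda\le Q^{1/2}$.** Take $\eta=\Lambda^{-1/(6J^2)}$, so that $B_{J+1}\ll\Lambda^{1/(2J)}$. Since $\delta\le\Lambda^{-2}$, part (a) gives
$$X=\int_Ie(F(x))\,dx+O(\Lambda^{-1/2}).$$
Split $I$ into $O(B_{J+1})$ intervals of length at most $c_0/(4B_{J+1})$. By (b) with $l=1$, and by (a), each interval has an order $j\in[1,J]$ such that $|F^{(j)}|\ge c_0\Lambda/4$ throughout it.

If $j\ge2$, van der Corput's lemma [8] bounds the integral over that interval by $O(\Lambda^{-1/j})$. If $j=1$, integration by parts and $|F''|\le\Lambda B_{J+1}$ give $O(\Lambda^{-1})$. Thus $X\ll\Lambda^{-1/(2J)}$, which proves (2.4) in this case.

**Case 2: $\Lambda=Q^d$ with $d>1/2$.** Put $L=\log Q$. We must prove the bound $O(e^{-cL/d^2})$. Set
$$\rho=\frac1{24J},\quad K=\lceil48Jd\rceil,\quad U=\lfloor Q^{(1-\rho)/2}\rfloor,\quad\eta=Q^{-1/(2K^2)},$$
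$$R=\lceil\log(5000J^2)\rceil,\quad s=RK^2,\quad A_j=sU^j .$$
Then $24J\le K\le50Jd$. We may assume $\eta<1/8$, for otherwise $L/d^2\ll1$ and there is nothing to prove. In particular $K\le\sqrt L$.

We have $\log B_{K+1}\le L/K+O(K\log K)$. Hence, for large $Q$,
$$\max\{B_{K+1},\ s,\ 2\cdot4^KK!/c_0,\ 1+\log A_K\}\le Q^{1/16}.\tag{2.7}$$
Also $2J\delta\le\eta$ and $U^2\delta\le Q^{-\rho}\le\eta/2$.

*Reduction to a bilinear sum.* Replace $a$ by $a+uv$ in the summand of $X$, and average over $1\le u,v\le U$. The error is $O(Q^{-\rho})$. Next expand $F((a+uv)\delta)$ to degree $K$ about $x=a\delta$. By (a), the remainder is at most $Q^{d+1/16-\rho K}\le Q^{-7/16}$. These errors, and $\eta$, are all $O(e^{-cL/d^2})$. It is therefore enough to prove the same bound, uniformly in $x\in I$, for $|Z|/U^2$, where
$$Z=\sum_{u,v\le U}e\Bigl(\sum_{j=1}^K\beta_ju^jv^j\Bigr),\qquad\beta_j=\frac{F^{(j)}(x)\delta^j}{j!}.$$

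For $h\in\mathbb Z^K$, let $\nu(h)$ count the solutions of
$$v_1^j+\dots+v_s^j-v_{s+1}^j-\dots-v_{2s}^j=h_j\qquad(1\le j\le K)$$
with $1\le v_i\le U$. Put $V=\nu(0)$. Then $\sum_h\nu(h)=U^{2s}$, we have $\nu(h)\le V$ by Cauchy's inequality, and $\nu$ is supported on $|h_j|\le A_j$. Hölder's inequality gives
$$|Z|^{2s}\le U^{2s-1}\sum_h\nu(h)\Bigl|\sum_{u\le U}e\Bigl(\sum_j\beta_jh_ju^j\Bigr)\Bigr|.$$
A second application gives
$$|Z|^{4s^2}\le U^{8s^2-4s}\,V\sum_{|h_j|\le A_j}\Bigl|\sum_{u\le U}e\Bigl(\sum_j\beta_jh_ju^j\Bigr)\Bigr|^{2s}.$$
Expanding the last power and using $\nu\le V$ again, we obtain
$$|Z|^{4s^2}\le U^{8s^2-4s}V^2\prod_{j=1}^KW_j,\qquad
W_j=\sum_{|g|\le A_j}\Bigl|\sum_{|h|\le A_j}e(\beta_jgh)\Bigr|.\tag{2.8}$$

*The factors $W_j$.* We always have $W_j\le9A_j^2$. Call $j$ *good* if $4d\le j\le12Jd$ and $|F^{(j)}(x)|\ge c_0\Lambda/2$.

Every half-open interval of length $2J$ contains $J$ consecutive integers beginning with an odd one. The range $[4d,12Jd]$ contains $\lfloor4d\rfloor\ge2d$ disjoint such intervals. By (b) and (2.7), there are therefore at least $2d$ good indices.

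For a good index, (a) and (2.7) give
$$|\beta_j|A_j\le Q^{d-j/2+1/8}\le\tfrac12,\qquad
|\beta_j|A_j^2\ge Q^{d-\rho j-1/16}\ge Q^{d/2-1/16}.$$
By the first inequality, the inner sum in $W_j$ is at most $1/(2|\beta_jg|)$ when $g\ne0$. Since $A_j\ge Q^d$ and $d>1/2$,
$$W_j\le3A_j+\frac{1+\log A_j}{|\beta_j|}\le A_j^2\bigl(3Q^{-d}+Q^{1/8-d/2}\bigr)\le9A_j^2Q^{-d/4}.$$
Consequently
$$\prod_jW_j\le(3s)^{2K}U^{K(K+1)}Q^{-d^2/2}.\tag{2.9}$$

*The mean value.* We use Vinogradov's mean value theorem in Stechkin's form [9]. For $s=\ell K$ it states that
$$V\le\exp\bigl(C\min(\ell,K)K^2\log K\bigr)\,U^{2s-\frac12K(K+1)+\frac12K^2(1-1/K)^\ell},$$
with an absolute constant $C$. Here $\ell=RK$, and our choice of $R$ ensures that $U^{K^2e^{-R}}\le Q^{d^2/4}$. Combining this with (2.8) and (2.9),
$$(|Z|/U^2)^{4s^2}\le e^{2CK^3\log K}(3s)^{2K}Q^{-d^2/4}.$$
Take the root of order $4s^2=4R^2K^4$. The first two factors become $O(1)$. As $K\le50Jd$, we obtain $|Z|/U^2\ll e^{-cL/d^2}$. ∎

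### 2.2 Proof of Theorem 1

By intersecting intervals, we may assume that the pairs $(j_i,n_i)$ are distinct. Under $\mathbb P$, put $\alpha_j=\alpha((a+j)\delta)$. In both models let $\xi_i=2^{n_i}\alpha_{j_i}$ modulo 1. Put $H=2^\Gamma$, so that $H\le2^T$.

For $h\in\mathbb Z^r$ we have
$$\sum_ih_i\xi_i\equiv\sum_jk_j\alpha_j,\qquad k_j=\sum_{i:\,j_i=j}h_i2^{n_i}.$$
If $k=0$, the expectation of $e(h\cdot\xi)$ is 1 in both models. If $k\ne0$, the ideal expectation is 0. In that case the vector $m$ in (2.3) is nonzero and its entries are divisible by $2^{n_0}$. Thus
$$\Lambda\ge2^{n_0}\delta^{J-1}\ge2^\Gamma.$$
If all $|h_i|\le H^2$, we also have $\Lambda\le2^{3T+J+1}$. The Proposition gives
$$|\mathbb Ee(h\cdot\xi)-\mathbb E^*e(h\cdot\xi)|\ll e^{-c\Gamma}\qquad(\max_i|h_i|\le H^2).\tag{2.10}$$

The condition $2\|\xi_i\|\in I_i$ defines a union $\Omega_i$ of at most two arcs. Enlarge or shrink $\Omega_i$ by $1/H$, and convolve its indicator with the uniform density on $[-1/H,1/H]$. This gives continuous functions satisfying
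$$0\le g_i^-\le1_{\Omega_i}\le g_i^+\le1,\qquad\int(g_i^+-g_i^-)\le8/H,$$
and $|\hat g_i^\pm(h)|\ll\min(|h|^{-1},Hh^{-2})$ for $h\ne0$. The sum of the absolute values of the Fourier coefficients is $O(\Gamma)$, and the part with $|h|>H^2$ is $O(1/H)$.

Expand $\prod_ig_i^\pm(\xi_i)$ in a Fourier series. By (2.10), its expectations in the two models differ by at most $(C\Gamma)^r(e^{-c\Gamma}+r/H)$. In the ideal model each $\xi_i$ is uniform, so the expectations of the upper and lower products differ by at most $8r/H$. Since $1_{\mathcal A}$ lies between these products, (2.2) follows after changing the constants. ∎

### 2.3 Neighbouring seeds

The waiting time in Theorem 1 cannot be shortened by an unbounded amount.

**Theorem 2.** *Fix $J\ge2$. Let $b\to\infty$ and $0\le n=o(b^{3/2})$. If $n-(J-1)b\to+\infty$, the law of $(y_n^{(0)},\dots,y_n^{(J-1)})$ tends to the uniform law on $[0,1]^J$. If $n-(J-1)b\to-\infty$, every limiting law is supported on a fixed finite union of hyperplanes.*

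*Proof.* The first assertion is Theorem 1 with $n_0=T=n$. For the second, fix $\eta$. For $a\delta\in I$, (2.5) gives
$$2^{n+1}\Bigl|\sum_j(-1)^j\binom{J-1}j\alpha((a+j)\delta)\Bigr|\le2^{n+1}\delta^{J-1}(2J/\eta)^J\to0 .$$
Also $2^{n+1}\alpha((a+j)\delta)\equiv\pm y_n^{(j)}$ modulo 2. Thus, outside an event of probability $O(\eta)$, one of the sums $\sum_j\pm\binom{J-1}jy_n^{(j)}$ is within $o(1)$ of an even integer. Now let $\eta\to0$. ∎

For example, after $3b/2$ steps the first stream is asymptotically independent of the second, and the second of the third. The three together still satisfy an almost exact relation.

### 2.4 Longer sequences

Much longer sequences can be obtained under a standard hypothesis. For $m\ne0$, let $\lambda^m((z))=(z/|z|)^{4m}$ be Hecke's angular character on the ideals of $\mathbb Z[i]$. These characters are the classical tool for studying angles of Gaussian primes [10].

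**Theorem 3.** *Suppose that, for some $\theta\in[\frac12,1)$, no $L(s,\lambda^m)$ with $m\neq0$ vanishes in $\operatorname{Re}s>\theta$. Choose $(u,v)$ uniformly among the pairs of positive integers for which $p=u^2+v^2$ is an odd prime at most $Q$, where $Q\ge5$. Take the seed $x_0=v^2/p$. Then (2.2) holds for this single stream, with $\Gamma=b$ and constants depending on $\theta$, for all times*
$$1\le n_i\le T=2^{(1-\theta)b/3}.$$

*Proof.* We have $\alpha(x_0)=\arg(u+iv)/\pi$, so $e(2m\alpha(x_0))=\lambda^m((u+iv))$. The pairs $(u,v)$ correspond bijectively to the prime ideals of odd prime norm at most $Q$. Their number is $\gg Q/\log Q$.

The function $L(s,\lambda^m)$ is entire and has analytic conductor $O(m^2)$. Under the hypothesis, the explicit formula [10, Chapter 5] gives, uniformly in $m\ne0$,
$$\sum_{N\mathfrak p\le Q}\lambda^m(\mathfrak p)\ll Q^\theta\log^2(Q|m|).$$
The inert and ramified primes contribute $O(Q^{1/2})$.

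Repeat Section 2.2 with $H=Q$. Every frequency $k$ is even, because $n_i\ge1$, and $|k|\le Q^22^{T+1}$. For $k\neq0$, the left side of (2.10) is therefore
$$\ll Q^{\theta-1}b\,(T+b)^2\ll Q^{-(1-\theta)/4}.$$
The smoothing argument is unchanged. ∎

The Riemann hypothesis for these functions allows $\theta=1/2$. The zero-free half-planes announced in 2026 [11] are stated for characters of finite order. Since $\lambda^m$ has infinite order, we retain the hypothesis.

## 3 Distribution Tests

We now consider the tests of [2]:

1. the distribution of sums;
2. the variances of sample moments;
3. the $\chi^2$ statistic in one and two dimensions.

We then add a general class of tests on bits. The calculations within the ideal model use classical methods. The new point is that their conclusions hold for rational seeds over long runs.

Fix $\tau\ge1$, and let $Y_i=y_{n_0+i\tau}$ be the $\tau$-shifted outputs of a stream. A test uses $N$ disjoint blocks of $q$ outputs, with $q$ fixed. Take $T=n_0+q\tau N$ and assume
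$$N\to\infty,\qquad\Gamma/\log N\to\infty.\tag{3.1}$$
For the seeds of Theorem 1, the second condition holds when
$$n_0=\lceil(J-1)b+\log^2b\rceil,\qquad N=o\bigl(b^{3/2}/\sqrt{\log b}\bigr).$$
In the setting of Theorem 3, it holds with $n_0=1$ and $N=2^{o(b)}$.

The transfer operator of $S$ is $\mathcal Lf(y)=\frac12[f(y/2)+f(1-y/2)]$. It preserves integrals and at least halves total variation. For a polynomial $f$ and $n\ge1$,
$$\mathcal L^nf(y)=\int_0^1f+\sum_{l\ge1}4^{l(1-n)}\,\frac{f^{(2l-1)}(1)-f^{(2l-1)}(0)}{(2l)!}\,\mathcal B_{2l}(y/2),\tag{3.2}$$
where $\mathcal B_l$ is the Bernoulli polynomial. This known expansion [12] is the Euler–Maclaurin formula applied to the preimages $(2i+y)/2^n$ and $(2i+2-y)/2^n$, for $0\le i<2^{n-1}$.

### 3.1 Distribution Test

A *test function* $f$ on $[0,1]^q$ is a finite linear combination of products of one-variable polynomials and interval indicators. Put
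$$\mu=\int_0^1f(y,S^\tau y,\dots,S^{(q-1)\tau}y)\,dy,\qquad\tilde f(y)=f(y,S^\tau y,\dots,S^{(q-1)\tau}y)-\mu,$$
$$\Sigma_N(f)=N^{-1/2}\sum_{i<N}\bigl(f(Y_{qi},\dots,Y_{qi+q-1})-\mu\bigr).$$

**Theorem 4.** *Under (3.1), $\Sigma_N(f)$ converges in law, and with all moments, to a centred normal variable of variance*
$$\sigma^2(f)=\int\tilde f^{\,2}+2\sum_{m\ge1}\int\tilde f\;\mathcal L^{q\tau m}\tilde f.\tag{3.3}$$
*The convergence is joint for finitely many test functions, and the limits for the $J$ streams are independent.*

*Proof.* In the ideal model we use Gordin's martingale decomposition [13]. Since $\tilde f$ has mean zero and bounded variation, $g=\sum_{m\ge1}\mathcal L^{q\tau m}\tilde f$ is bounded. The function $h=\tilde f+g-g\circ S^{q\tau}$ satisfies $\mathcal L^{q\tau}h=0$. Thus the variables $h\circ S^{q\tau i}$ are bounded, stationary, ergodic reverse martingale differences. Their partial sums differ from those of $\tilde f\circ S^{q\tau i}$ by $O(1)$.

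The martingale central limit theorem gives the normal limit. Azuma's inequality bounds all moments, so the moments converge too, and the limiting variance is (3.3). Linear combinations give the joint statement. The ideal streams are independent by definition.

For rational seeds, expand a mixed moment of order $r$ into $N^r$ terms, and write $y^p=\int_0^1pt^{p-1}1_{y>t}\,dt$. By (2.2), the moment differs from its ideal value by
$$O_{f,r}\bigl(N^{r/2}(C\Gamma)^{qr}e^{-c\Gamma}\bigr).$$
This tends to zero by (3.1). Normal laws are determined by their moments. ∎

The theorem also describes individual orbits. By Markov's inequality, for any fixed $\varepsilon,A>0$, the sample average of $f$ is within $N^{-1/2+\varepsilon}$ of $\mu$ for all but a fraction $O(N^{-A})$ of the seeds.

We can also calculate the skewness seen in [2]. Let $f(y)=y-\frac12$. Then $\mathcal Lf=0$, so the ideal expectation of a product of values of $f$ vanishes whenever the earliest time occurs only once. Moreover $\int f^3=0$, and (3.2) gives $\int f\,\mathcal L^n(f^2)=-4^{-n}/12$. A sum of $N$ outputs therefore has ideal variance $N/12$ and third central moment
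$$-\frac14\sum_{m=1}^{N-1}(N-m)4^{-\tau m}.$$
For fixed $N$, these are also the limits for rational seeds as $\Gamma\to\infty$. For $N=24$, the skewness is about $-0.67$, $-0.14$ and $-0.03$ at $\tau=1,2,3$. This accounts for the improvement with $\tau$ reported in [2].

### 3.2 Moments

Let $\langle Y^p\rangle=N^{-1}\sum_{i<N}Y_i^p$. By Theorem 4, it tends in probability to $1/(p+1)$, and $N\operatorname{Var}\langle Y^p\rangle$ has a limit $\sigma_p(\tau)$. Substituting (3.2) into (3.3) and summing the geometric series gives
$$\sigma_p(\tau)=\frac{p^2}{(2p+1)(p+1)^2}+\frac2{p+1}\sum_{1\le l\le p/2}\binom{p+1}{2l}\frac{4^l}{4^{l\tau}-1}\int_0^1y^p\,\mathcal B_{2l}(y/2)\,dy.\tag{3.4}$$
The first term is the value for independent samples. In particular, $\sigma_1=1/12$ and
$$\sigma_2=\frac4{45}-\frac7{45(4^\tau-1)},\qquad\sigma_3=\frac9{112}-\frac1{5(4^\tau-1)},$$
$$\sigma_4=\frac{16}{225}-\frac8{35(4^\tau-1)}+\frac{239}{1575(16^\tau-1)}.$$

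Table 1 compares these values with the measurements of [2]. Those used 4000 samples, which corresponds to a relative standard error of about 2%.

| $p$ | $\tau=1$, Eq. (3.4) | $\tau=1$, Ref. [2] | $\tau=3$, Eq. (3.4) | $\tau=3$, Ref. [2] |
|---|---|---|---|---|
| 1 | .08333 | .08400 | .08333 | .08460 |
| 2 | .03704 | .03736 | .08642 | .08784 |
| 3 | .01369 | .01392 | .07718 | .07828 |
| 4 | .00504 | .00518 | .06752 | .06839 |

*Table 1. Exact limiting variances and the values reported by Phatak and Rao.*

### 3.3 $\chi^2$-Test

Put $N$ outputs into $2^w$ equal bins, with $w\ge1$ fixed, and let $\chi^2$ be Pearson's statistic. Define
$$u_l=2^{\max(w-l\tau,0)},\qquad d_l=u_{l-1}-2u_l+u_{l+1}.$$

**Theorem 5.** *Under (3.1), $\chi^2$ converges in law to $\sum_{l\ge1}l\,X_l$, where the $X_l$ are independent $\chi^2$ variables with $d_l$ degrees of freedom. This is the $\chi^2$ law with $2^w-1$ degrees of freedom if and only if $\tau\ge w$.*

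*For $N$ disjoint pairs placed in $4^w$ equal squares, the statistic tends to the $\chi^2$ law with $4^w-1$ degrees of freedom if $\tau\ge w$. It tends to infinity in probability if $\tau<w$.*

For $\tau=1$, the ideal law in the first assertion is that of Good's serial test [14].

*Proof.* For $A\subset\{0,\dots,w-1\}$, let $\psi_A(y_0)=\prod_{i\in A}\epsilon_i$, regarded as a function constant on each bin. Parseval's identity gives
$$\chi^2=\sum_{A\ne\emptyset}\Sigma_N(\psi_A)^2.$$
By Theorem 4 these sums have a joint normal limit. Since the ideal signs are independent, the limiting covariance for $A$ and $A'$ is 1 if they are translates by a multiple of $\tau$, and 0 otherwise. A translation class with $l$ members thus contributes $l$ times the square of a standard normal variable.

Each class has one representative with $\min A<\tau$. It has at least $l$ members exactly when this representative lies in $[0,w-(l-1)\tau)$. There are $u_{l-1}-u_l$ such representatives, so $d_l$ classes have exactly $l$ members.

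If $\tau\ge w$, all classes are singletons. If $\tau<w$, some class is not, and the variance $2\sum l^2d_l$ exceeds $2\sum l\,d_l=2(2^w-1)$.

For pairs with $\tau\ge w$, the ideal cell labels are independent and uniform. Theorem 4 with $q=2$ then gives the usual multinomial normal limit, and hence the $\chi^2$ law. For $\tau<w$, the two coordinates share a sign, so some square has ideal probability zero. Its count is $o(N)$ in probability, and it contributes $(4^{-w}+o(1))N$ to the statistic. ∎

For 256 squares, the threshold is $\tau=4$, as observed in [2]. For 256 intervals, the exact threshold is $\tau=8$. At $\tau=6$ we have $d_1=249$ and $d_2=3$, so the variance is 522 instead of 510. This small difference explains the good agreement already observed there.

### 3.4 Tests on Bits

Take $J=1$, fix $0<\varepsilon<1/2$, and consider the bits $1_{x_n>1/2}$ for $b^\varepsilon\le n\le b^{3/2-\varepsilon}$. Every Boolean circuit of fixed depth and size polynomial in $b$, with AND, OR and NOT gates of unbounded fan-in, accepts this string with the same probability as a uniformly random string, up to $o(1)$.

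Indeed, here $\Gamma\asymp b^\varepsilon$. Put $r=\lfloor b^{\varepsilon/2}\rfloor$. By (2.2), every nonempty parity of at most $r$ bits has bias at most $\kappa=(2C\Gamma)^re^{-c\Gamma}$. A distribution on at most $T$ bits with this property is within total variation distance $T^r\kappa$ of an $r$-wise independent one [15], and here $T^r\kappa\to0$. Braverman's theorem [16] states that $r$-wise independence fools circuits of size $M$ and depth $d$, with error $\gamma$, once $r\ge(\log(M/\gamma))^{Cd^2}$. Taking $\gamma=1/b$ proves the assertion.

## 4 Summary and Conclusions

We have shown that LOGMAP expands a rational seed into a provably well distributed sequence of superlinear length.

1. Almost every $b$-bit seed gives a uniformly distributed run of length $o(b^{3/2})$. The distribution, moment and $\chi^2$ statistics have the limits of Section 3 for runs of length $o(b^{3/2}/\sqrt{\log b})$.
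2. At a resolution of $w$ bits, the $\chi^2$ tests have their standard limits exactly when $\tau\ge w$.
3. For parallel use of $J$ seeds with spacing $\delta$, the required waiting time is $(J-1)\log_2(1/\delta)$. Waiting only until neighbouring orbits separate is insufficient when $J\ge3$.
4. Under the hypothesis of Theorem 3, the seeds $v^2/(u^2+v^2)$ with prime denominator have the correct joint distributions for exponentially many steps.

The exact orbit is inexpensive to evaluate. Computing $\alpha(x_0)$ to $T+w+1$ bits gives every $y_n$ with $n\le T$ to accuracy $2^{-w}$, and this computation takes time nearly linear in the precision [17].

Our results are asymptotic, and the constants are too weak to certify a 53-bit seed. They do not cover iteration with rounding at each step, and they do not prove uniform distribution of the infinite orbit of any particular rational seed. We make no claim of cryptographic security; see [18] for the predictability of digits of this kind.
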